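# The entanglement negativity of two blocks in the critical harmonic chain

Claude

*Autonomous unpublished manuscript*

## Abstract

Calabrese, Cardy and Tonni predicted in 2012 that the logarithmic negativity of two adjacent blocks of lengths $\ell_1,\ell_2$ in the critical harmonic chain is $\frac14\log\frac{\ell_1\ell_2}{\ell_1+\ell_2}$ plus an undetermined lattice constant. We prove this, uniformly in $\ell_1/\ell_2$ and with a power-saving error. The constant is $-\frac1{12}\log2-3\zeta'(-1)$.

For separated blocks, we prove that the negativity has a scaling limit that depends only on the cross ratio, and we compute it. This limit has the predicted double logarithm at short distances. Its decay rate at long distances, previously fitted as $2\sqrt2$, is $\pi$ times the first zero of the Bessel function $Y_0$.

## Notation

- We write $\log_+x=\max(\log x,0)$. Principal values are denoted by $\operatorname{Log}$ and $\operatorname{Arg}$. The function $\arg\Gamma(b+is)$ is continuous in $s$ and vanishes at $s=0$.
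- The powers $z_\uparrow^\alpha$ and $z_\downarrow^\alpha$ use $\arg z\in(-\frac\pi2,\frac{3\pi}2)$ and $\arg z\in(-\frac{3\pi}2,\frac\pi2)$, respectively.
- The operator on $\ell^2(\mathbb Z)$ with symbol $b$ multiplies $(e^{ij\theta})_j$ by $b(\theta)$.
- We set $\varphi(s)=\log\coth\pi s$, so that $-\varphi'(s)=2\pi/\sinh2\pi s$.

## 1 Introduction

A standard measure of the entanglement between two parts $A_1,A_2$ of a larger quantum system is the logarithmic negativity. It is the logarithm of the trace norm of the partially transposed reduced density matrix [VW02]. We study it in the ground state of the infinite harmonic chain

$$H_m=\tfrac12\sum_{n\in\mathbb Z}\big(p_n^2+m^2q_n^2+(q_{n+1}-q_n)^2\big).$$

Let $A_1,A_2$ be blocks of $\ell_1,\ell_2$ sites with $r\ge0$ sites between them, and let $A=A_1\cup A_2$. Put $\omega_m(\theta)=(m^2+4\sin^2\frac\theta2)^{1/2}$. We write $\mathsf Q_m,\mathsf P_m$ for the compressions to $\ell^2(A)$ of the operators with symbols $\omega_m^{-1},\omega_m$. Let $J=-1$ on $A_1$ and $J=1$ on $A_2$. By [VW02, AEPW02], the negativity is

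$$\mathcal E_m=\tfrac12\sum_\mu\log_+\mu,\tag{1.1}$$

where $\mu$ runs through the eigenvalues of $(\mathsf Q_mJ\mathsf P_mJ)^{-1}$. The negativity of the critical chain is $\mathcal E(\ell_1,\ell_2,r):=\lim_{m\downarrow0}\mathcal E_m$.

Marcovitch, Retzker, Plenio and Reznik [MRPR09] found numerically that $\mathcal E$ becomes scale invariant. For $\ell_1=\ell_2$ they observed a decay like $e^{-\beta r/\ell_1}$, with $\beta$ within one percent of $2\sqrt2$. Using the replica method, Calabrese, Cardy and Tonni [CCT12, CCT13] predicted the law

$$\mathcal E(\ell_1,\ell_2,0)\approx\tfrac14\log\ell+\text{const},\qquad \ell:=\frac{\ell_1\ell_2}{\ell_1+\ell_2}.$$

For separated blocks they predicted a function of the cross ratio

$$x:=\frac{\ell_1\ell_2}{(\ell_1+r)(\ell_2+r)},$$

with a double-logarithmic correction as $x\to1$. They tested these predictions numerically in the harmonic chain (cf. [ZT26] for recent computations).

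To our knowledge, none of these statements has been proved for the chain, and the constant for adjacent blocks has not been determined. The closest exact results concern other settings. The bisected chain is solved in [AEPW02], and two disjoint intervals for the continuum chiral current are treated in [AHRT26, PHJ26]. In [PHJ26] the scalar field consists of two decoupled chiral sectors, each contributing the same sum of the form $\sum\varphi(s_n)$. The authors note that the resulting double logarithm disagrees with the replica prediction. We will see that the limiting spectrum of the chain has no such degeneracy, and that it gives the replica coefficient.

In Section 2, we take the massless limit and rewrite the spectral problem in terms of the discrete Hilbert transform.

In Section 3, we turn it into an interpolation problem for entire functions, which we solve by gluing explicit local solutions. This uses ideas from discrete Riemann–Hilbert problems [Bo00], nonlinear steepest descent [DZ93] and its $\bar\partial$ version [MM06]. Riemann–Hilbert methods were applied to the entropy of two fermionic blocks in [B+20].

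In Sections 4 and 5, we obtain the following results. The last two rows describe the limit function $\mathcal E_*$, so the scaling limit is taken first.

| Regime | Result | Reference |
|---|---|---|
| $r=0$, $\ell\to\infty$ | $\mathcal E=\frac14\log\ell-\frac1{12}\log2-3\zeta'(-1)+O(\ell^{-\delta})$ | Theorem 4.3 |
| $r\to\infty$, $\ell_i/r$ converge in $(0,\infty)$ | $\mathcal E\to\mathcal E_*(x)=\sum_k\varphi(s_k)$, with $s_k$ zeros of Legendre functions | Theorem 5.2 |
| $x\to1$ | $\mathcal E_*=\frac14\log\frac1{1-x}-\frac12\log\log\frac1{1-x}-\frac23\log2-6\zeta'(-1)+o(1)$ | Corollary 5.3 |
| $x\to0$ | $\log\mathcal E_*\sim-\beta/\sqrt x$, with $\beta=2.807\ldots$ | Corollary 5.3 |

## 2 The massless limit and the discrete Hilbert transform

From now on we place the oscillators at the odd integers. The blocks $A_1,A_2$ consist of the odd integers in $(p_1,p_2)$ and $(p_3,p_4)$, where

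$$p_1=-2\ell_1,\qquad p_2=0,\qquad p_3=2r,\qquad p_4=2r+2\ell_2.$$

We extend $J$ to be constant on these two open intervals.

Let $(\nabla g)_j=g_{j+1}-g_{j-1}$, and let $\Sigma$ have the symbol $\operatorname{sgn}\theta$ on $(-\pi,\pi)$. Both operators exchange even and odd sites. The massless dispersion operator becomes

$$\omega=-i\Sigma\nabla,\qquad \omega_{jk}=\frac4\pi\,\frac1{1-(j-k)^2}\quad(j-k\text{ even}),$$

with symbol $2|\sin\theta|$. We write $\mathsf P$ for its compression to $\ell^2(A)$.

### 2.1 Singular values

We equip $\ell^2(A)$ with the scalar product $\langle g,\omega g'\rangle$, and its subspace of sequences with sum zero with $\langle f,\omega^{-1}f'\rangle$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the singular values of the pairing $\langle f,Jg\rangle$ between these two spaces, padded with zeros.

**Lemma 2.1.** *The limit $\mathcal E$ exists and equals $\sum_k\log_+\lambda_k$.*

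*Proof.* The matrix $\mathsf Q_m$ is a convergent matrix plus a multiple of the all-ones matrix whose coefficient tends to $+\infty$. On sequences with sum zero, its form tends to the positive definite form $\langle f,\omega^{-1}f\rangle$. By block inversion, $\mathsf Q_m^{-1}$ converges to a matrix $\mathsf S$ which inverts this form and vanishes on constants. The eigenvalues of $\mathsf SJ\mathsf P^{-1}J$ are the $\lambda_k^2$, so the claim follows from (1.1). ∎

**Lemma 2.2.** *Let $T=p_4/(2r+1)$ and $n=1+\lfloor\log_2T\rfloor$. With an absolute constant $C$,*

$$\log_+\lambda_k\le CT\,2^{-k/(2n)}.$$

*Proof.* The inverse of a compression of a positive operator is at most the compression of its inverse. Hence $\mathsf S\le\mathsf P$, and

$$J\mathsf SJ\le\mathsf P-2\mathsf P',$$

where $\mathsf P'$ is the part of $\mathsf P$ coupling $A_1$ to $A_2$.

The rows of $\omega$ sum to zero, and its off-diagonal entries are nonpositive. So $\langle g,\omega g\rangle=\sum_{j<k}|\omega_{jk}||g_j-g_k|^2$. Keeping only the terms with $k>p_4$ gives

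$$\mathsf P\ge\Delta:=\operatorname{diag}\frac2{\pi(p_4-j)}.$$

By the min-max principle, $\log_+\lambda_k$ is at most the $k$-th singular value of $\Delta^{-1/2}\mathsf P'\Delta^{-1/2}$. Up to sign, the two nonzero blocks of this matrix are the weighted Hankel matrix

$$X_{jk}=\frac{2\sqrt{(p_4-j)(p_4-k)}}{(k-j)^2-1},\qquad j\in A_1,\ k\in A_2,$$

and its transpose.

Split $A_2$ into at most $n$ pieces $t\le k<2t$, with $t=2^i(2r+1)$. On the complex disc $|k-\frac32t|\le t$ we have $|k-j\pm1|\ge(t+|j|)/4$. So the Taylor expansion of $((k-j)^2-1)^{-1}$ at $k=\frac32t$ with $q$ terms has error $O(2^{-q}(t+|j|)^{-2})$ on this piece. This approximates the corresponding part of $X$ with rank $q$ and Hilbert–Schmidt error $O(2^{-q}p_4/t)$. Summing over $t$ gives $\log_+\lambda_k\le CT2^{-q}$ for $k>2nq$. ∎

### 2.2 The eigenvalue equation

Let $s$ be complex with $|\operatorname{Im}s|\le\frac18$, and put $\nu=\tanh\pi s$.

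**Definition 2.3.** By $\mathcal V_s$ we denote the space of sequences $y$ supported in $[p_1,p_2]\cup[p_3,p_4]$ such that

$$\sum_jy_j=\sum_j(-1)^jy_j=0,\qquad(\Sigma y)_j=\nu J_jy_j\quad\text{for }j\in(p_1,p_2)\cup(p_3,p_4).$$

We write $\sum'$ for sums over even integers. For $r=0$, the *linking condition* on $y$ is

$$(\Sigma y)_0+\nu y_0+2\nu{\sum_{j\ge2}}'y_j=0.\tag{2.1}$$

For $r>0$, the linking conditions are

$${\sum_{p_3\le j\le p_4}}'y_j=0,\qquad{\sum_{p_2\le j\le p_3}}'(\Sigma y)_j-\nu(y_{p_3}-y_{p_2})=0.\tag{2.2}$$

**Proposition 2.4.** *For $s>0$, the multiplicity of $\coth\pi s$ among the $\lambda_k$ is the dimension of the space of $y\in\mathcal V_s$ satisfying the linking conditions. For nonreal $s$, this space is zero.*

*Proof.* For $f,g\in\ell^2(A)$ with $\sum f=0$, put $u=\omega^{-1}f$ and consider

$$\omega g=\nu Jf\ \text{ on }A,\qquad u-\nu Jg\ \text{ constant on }A.\tag{2.3}$$

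This is the eigenvalue equation, with eigenvalue $1/\nu$, of the self-adjoint operator $\begin{pmatrix}0&B\\B^*&0\end{pmatrix}$, where $B$ represents the pairing. It therefore suffices to identify the solutions of (2.3) with the stated space.

Set $y=\nabla g+if$. The sequences of this form are exactly those supported in the closed intervals that satisfy the two sum conditions and, if $r>0$, the first condition in (2.2). Moreover,

$$\Sigma y=\nabla u+i\omega g.$$

At the odd sites of the open intervals, $\Sigma y=\nu Jy$ is thus the first equation of (2.3). At the even sites, it says that $u-\nu Jg$ is constant on each block. The two constants agree if and only if

$${\sum_{p_2\le j\le p_3}}'(\Sigma y)_j=\nu(g_{p_3+1}+g_{p_2-1}).$$

Expressing $g$ through $y$ gives (2.1), or the second condition in (2.2). ∎

## 3 An interpolation problem for entire functions

In this section we determine $\mathcal V_s$ for large blocks.

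### 3.1 Admissible functions

Let $\mathcal P=\{p_1,p_2,p_3,p_4\}$, which has three elements if $r=0$. On $\mathbb R\setminus\mathcal P$, put $c=-e^{2\pi sJ}$ inside the two intervals and $c=1$ elsewhere.

**Definition 3.1.** A holomorphic function $Y=(Y_+,Y_-)^{\mathsf T}$ is *admissible* if $Y_+(j)+c(j)Y_-(j)=0$ at every integer $j\notin\mathcal P$ in its domain. We set

$$M_c(z)=\begin{pmatrix}-1&e^{i\pi z}\\c^{-1}&-c^{-1}e^{-i\pi z}\end{pmatrix},\qquad M(z)=M_{c(\operatorname{Re}z)}(z).$$

Estimates involving $M$ are understood off the vertical lines through $\mathcal P$.

We will use the following elementary fact.

$(\star)$ If a holomorphic $2\times2$ matrix $G$ has admissible columns and $\det G$ has a simple zero at an integer $j\notin\mathcal P$, then $Y$ is admissible at $j$ if and only if $G^{-1}Y$ is holomorphic there.

Indeed, both statements say that $Y(j)$ lies in the range of $G(j)$. This applies to $M$, since $\det M_c=-2ic^{-1}\sin\pi z$.

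**Lemma 3.2.** *The space $\mathcal V_s$ is isomorphic to the space of admissible entire functions $Y$ with $M^{-1}Y=O(|z|^{-2})$ at infinity. Under this isomorphism,*

$$y_j=Y_+(j)+Y_-(j),\qquad(\Sigma y)_j=Y_+(j)-Y_-(j).\tag{3.1}$$

*Proof.* For finitely supported $y$, define

$$Y(z)=\frac1{2\pi i}M_1(z)\sum_j\frac{y_j}{z-j}\binom1{(-1)^j}.\tag{3.2}$$

Then $Y_\pm(z)=\frac1{2\pi}\sum_jy_j\int_0^\pi e^{\pm i\theta(z-j)}d\theta$. So $Y$ is entire and satisfies (3.1). Admissibility is equivalent to the support condition together with $\Sigma y=\nu Jy$, because $(1+\nu)/(1-\nu)=e^{2\pi s}$.

The two sum conditions say that $M_1^{-1}Y=O(|z|^{-2})$. By direct computation, $M_1^{-1}M_c$ and its inverse are bounded for $|\operatorname{Im}z|\ge1$. Also $M=M_1$ for large $|\operatorname{Re}z|$. So we may replace $M_1$ by $M$ in the growth condition.

Conversely, let $Y$ be as stated. By $(\star)$, the function $M_1^{-1}Y$ has finitely many poles. They are simple, and the residue at $j$ lies in $\ker M_1(j)=\mathbb C(1,(-1)^j)^{\mathsf T}$. Liouville's theorem gives (3.2). ∎

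If $M^{-1}Y=(U,V)^{\mathsf T}$ and $j\notin\mathcal P$ is even, then (3.1) becomes

$$y_j=(1-c^{-1})(V-U)(j),\qquad(\Sigma y)_j=(1+c^{-1})(V-U)(j).\tag{3.3}$$

### 3.2 Local solutions

For $|\operatorname{Re}a|\le\frac34$, we set $\kappa_a=2^a\Gamma(1-a)$ and

$$I_a(z)=\int_0^\pi\cot^a(\theta/2)\,e^{i\theta z}d\theta,\qquad K_a(z)=\int_0^\infty\coth^a(t/2)\,e^{-tz}dt\quad(\operatorname{Re}z>0).$$

Note that $\kappa_a^{\pm1}=O(e^{C|a|})$.

**Lemma 3.3.**

(a) *The function $K_a$ continues to $|\arg z|\le5\pi/8$. There, for $|z|\ge1$,*

$$K_a(z)=\kappa_az^{a-1}\big(1+O(e^{C|a|}|z|^{-2})\big).$$

(b) *For $\operatorname{Re}z>1$, one has $2aK_a(z)=(z+1)K_a(z+1)-(z-1)K_a(z-1)$. Further, $K_a(1)+K_{-a}(1)=2\pi a/\sin\pi a$.*

(c) *Let $c_-/c_+=e^{2\pi ia}$. The entire function*

$$Y^a(z)=\big(ie^{i\pi a/2}I_a(z),\ ic_+^{-1}e^{-i\pi a/2}I_a(-z)\big)^{\mathsf T}$$

*satisfies*

$$Y^a(z)=M_{c_+}(z)\binom{K_a(z)}{K_{-a}(z)},\qquad Y^a(z)=-e^{i\pi a}M_{c_-}(z)\binom{K_a(-z)}{K_{-a}(-z)}$$

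*when $z$, respectively $-z$, lies in the sector of (a).*

*Proof.* (a) Rotate the ray of integration to $\arg t=-\frac25\arg z$. On this ray, $\coth^a(t/2)-(2/t)^a=O(e^{C|a|}|t|^{2-\operatorname{Re}a})$ and $|\arg(tz)|\le3\pi/8$. Integration gives the estimate.

(b) For the recurrence, integrate the derivative of $\sinh t\,\coth^a(t/2)e^{-tz}$ over $(0,\infty)$. With $w=e^{-t}$, the last sum becomes $\int_{-1}^1(\frac{1+w}{1-w})^adw=2B(1+a,1-a)$.

(c) For $\operatorname{Re}z>0$, deform $[0,\pi]$ into two vertical half-lines, upwards for $I_a(z)$ and downwards for $I_a(-z)$. This gives

$$I_a(\pm z)=\pm ie^{\mp i\pi a/2}\big(K_a(z)-e^{\pm i\pi z}K_{-a}(z)\big).$$

Both identities follow by substitution and analytic continuation. ∎

In both half-planes, (a) and (c) say that $M_{c_\pm}^{-1}Y^a$ is asymptotic to $(\kappa_az_\uparrow^{a-1},\ \kappa_{-a}z_\downarrow^{-a-1})^{\mathsf T}$.

We now attach exponents to the endpoints:

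$$(\tau_p,h_p)=\begin{cases}(-is,\frac12)&p=p_1,p_4,\\(is,\frac12)&p=p_2,p_3,\ r>0,\\(\gamma,0)&p=0,\ r=0,\end{cases}\qquad\gamma:=2is.$$

If $c_-,c_+$ are the values of $c$ to the left and right of $p$, then $c_-/c_+=e^{2\pi i(\tau_p\pm h_p)}$. We set

$$N_p(z)=\operatorname{diag}\big((z-p)_\uparrow^{\tau_p-h_p},\,(z-p)_\downarrow^{-\tau_p-h_p}\big),\qquad\mathbf e=(\kappa_\gamma,\kappa_{-\gamma})^{\mathsf T}.$$

Let $\Omega_p$ be the largest open vertical strip or half-plane containing $p$ and no other point of $\mathcal P$.

**Lemma 3.4.** *For every $p\in\mathcal P$ there is an entire matrix function $G_p$, holomorphic in $s$, with the following properties.*

(a) *For $|z-p|\le3$, one has $G_p=O(e^{C|s|})$. In the rest of $\Omega_p$,*

$$G_p=MN_p\big(\mathbf 1+O(e^{C|s|}|z-p|^{-1})\big).$$

(b) *If $h_p=\frac12$, a holomorphic function $Y$ on an open subset of $\Omega_p$ is admissible if and only if $G_p^{-1}Y$ is holomorphic.*

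(c) *If $h_p=0$, the same holds, except that $G_0^{-1}Y$ may have a simple pole at $0$ with residue in $\mathbb C\mathbf e$. Further, $G_0(z)\mathbf e=zY^\gamma(z)$.*

*Proof.* Since $p$ is even, we may translate it to $0$. We extend $c$ by $c_\pm$ to the two half-lines.

If $h_p=\frac12$, we take

$$G_p=\big(Y^{\tau_p+1/2}/\kappa_{\tau_p+1/2},\ \ Y^{\tau_p-1/2}/\kappa_{1/2-\tau_p}\big).$$

By Lemma 3.3, the columns are admissible and (a) holds in the whole plane. Hence $z\det G_p/\sin\pi z$ is entire, bounded and not identically zero. It is therefore a nonzero constant, and (b) follows from $(\star)$.

If $h_p=0$, put

$$Z(z)=\tfrac12\big((z+1)Y^\gamma(z+1)+(z-1)Y^\gamma(z-1)\big).$$

This function is admissible, since $zY^\gamma$ is admissible and vanishes at $0$. We take

$$G_0=\Big(\frac{zY^\gamma+Z}{2\kappa_\gamma},\ \frac{zY^\gamma-Z}{2\kappa_{-\gamma}}\Big).$$

Since $M_c(z\pm1)=M_c(z)\operatorname{diag}(1,-1)$, Lemma 3.3 again gives (a). As before, $z\det(Y^\gamma,Z)/\sin\pi z$ is a nonzero constant. So the admissible functions are the combinations of $Y^\gamma$ and $Z$ with holomorphic coefficients. Now (c) follows from $G_0^{-1}Y^\gamma=\mathbf e/z$ and $G_0^{-1}Z=(\kappa_\gamma,-\kappa_{-\gamma})^{\mathsf T}$. ∎

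### 3.3 Gluing

We consider two regimes, in both of which $L\to\infty$.

- **(A)** We have $r=0$ and, by symmetry, $\ell_2\le\ell_1$. We put $L=2\ell_2$ and $L_1=2\ell_1$.
- **(B)** We have $L=2r$, and $\ell_1/r,\ell_2/r$ converge in $(0,\infty)$.

For a small fixed $\eta>0$, the parameter $s$ ranges over

$$\mathcal R=\{|\operatorname{Re}s|<\eta\log L,\ |\operatorname{Im}s|<\eta\}.$$

We write $O^*(X)$ for a quantity bounded by $CL^{C\eta}X$, with $C$ independent of $\eta$, $s$ and $L$. In (A) the constants are absolute. In (B) they may depend on the limiting ratios. For example, $e^{C|s|}=O^*(1)$.

Let $N$ be $\prod_pN_p$ times a constant diagonal matrix. Then $D_p=N_p^{-1}N$ is holomorphic and invertible on $\Omega_p$. We fix the constant as follows.

In (A), we require $D_0(0)=\mathbf 1$. On $(0,L)$ this gives

$$N=\operatorname{diag}(w_s,w_{-s}),\qquad w_s(t)=t^{2is}\big((1+t/L_1)(1-t/L)\big)^{-1/2-is}.\tag{3.4}$$

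In (B), put

$$w(t)=\prod_p|t-p|^{-1/2},\qquad\xi(t)=\Big|\frac{(t-p_2)(t-p_3)}{(t-p_1)(t-p_4)}\Big|.$$

We require the first of the following identities. The second then follows from the choice of branches:

$$N=w\operatorname{diag}(\xi^{is},\xi^{-is})\ \text{ on }(p_2,p_3),\qquad N=ie^{\pi s}w\operatorname{diag}(\xi^{is},-\xi^{-is})\ \text{ on }(p_3,p_4).\tag{3.5}$$

Choose a smooth partition of unity $\chi_p(\operatorname{Re}z)$ subordinate to the $\Omega_p$. We let it vary only in the middle thirds of the intervals between consecutive points of $\mathcal P$, with derivatives $O(1/d)$ on an interval of length $d$. Put

$$\Psi=\sum_p\chi_pG_pD_p=MN(\mathbf 1+E),\qquad E=\sum_p\chi_pE_p.$$

By Lemma 3.4(a), for $|z-p|\ge3$,

$$E_p=D_p^{-1}\,O(e^{C|s|}|z-p|^{-1})\,D_p.\tag{3.6}$$

In particular, $E(t)=O^*(1/\operatorname{dist}(t,\mathcal P))$ for $t\in[0,p_4]$ at distance at least $3$ from $\mathcal P$.

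**Proposition 3.5.** *For small $\eta$ and large $L$, there is a continuous matrix function $R(z)=\mathbf 1+O^*(L^{-1})$, holomorphic in $s\in\mathcal R$ and holomorphic in $z$ where the $\chi_p$ are locally constant, with the following properties.*

(a) *In (A), the space $\mathcal V_s$ is spanned by $Y=z^{-1}\Psi R\,R(0)^{-1}\mathbf e$.*

(b) *In (B), it consists of the functions $Y=\Psi Rv$ with $v\in\mathbb C^2$.*

*Proof.* Consider the vertical strip over a middle third adjacent to $p$. There $|z-p|\ge L/C$. The quotient of the diagonal entries of $D_p$, and its reciprocal, are $O(e^{C|s|}|z-p|^{C\eta})$. In (B) this holds because all distances $|z-p'|$ are comparable. In (A) it holds because $|z|$ is comparable to $|z-p|$ and

$$C^{-1}\le\frac{|z|^2}{|1+z/L_1|\,|1-z/L|}\le C|z|^2.$$

By (3.6), we get $E_p=O(|z-p|^{-1+C\eta})$ on the strip.

Put $W=(\mathbf 1+E)^{-1}\bar\partial E$ on these strips and $W=0$ elsewhere, so that $\bar\partial\Psi=\Psi W$. Over an interval of length $d$,

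$$|W(z)|\le Cd^{-1}(d+|\operatorname{Im}z|)^{-1+C\eta}.$$

Rescaling by $d$ gives $\sup_z\int|W(z')|\,|z-z'|^{-1}dA(z')=O^*(L^{-1})$. The equation

$$R(z)=\mathbf 1-\frac1\pi\int_{\mathbb C}\frac{W(z')R(z')}{z-z'}\,dA(z')$$

is therefore solved by a Neumann series in the bounded continuous functions, uniformly in $s$. The solution has the stated size and satisfies $\bar\partial R=-WR$.

By Weyl's lemma, $\Psi R$ is entire. On $\{\chi_p>0\}$ it equals $G_p$ times a holomorphic invertible matrix. This matrix is $D_p(\mathbf 1+E_p)^{-1}(\mathbf 1+E)R$ on the strips and $D_pR$ elsewhere.

By Lemma 3.4, the admissible entire functions are thus the functions $Y=\Psi Rv$ with $v$ entire, except that in (A) a simple pole at $0$ with residue in $\mathbb CR(0)^{-1}\mathbf e$ is allowed.

For fixed parameters, $E\to0$ as $z\to\infty$. Since $\sum_p\tau_p=0$, both diagonal entries of $N$ have exact order $|z|^{-1}$ in (A) and $|z|^{-2}$ in (B). The growth condition of Lemma 3.2 therefore means $v=O(|z|^{-1})$ in (A) and $v=O(1)$ in (B). Liouville's theorem completes the proof. ∎

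## 4 Adjacent blocks

In this section we evaluate the linking condition in regime (A), where $L/4\le\ell\le L/2$. We set

$$\Phi(s)=2s\log(4\ell)-2\arg\Gamma(\tfrac12+is),$$

continued holomorphically to $|\operatorname{Im}s|<\frac12$. By Stirling's formula,

$$\Phi'(s)=2\log L+O(\log\log L)\qquad\big(|\operatorname{Re}s|\le\log L,\ |\operatorname{Im}s|\le\tfrac14\big).\tag{4.1}$$

Let $F(s)$ be the left side of (2.1) for the function $Y$ of Proposition 3.5(a). It is holomorphic on $\mathcal R$.

**Proposition 4.1.** *With $b(s)=2\pi ie^{-\pi s}/\cosh\pi s$, one has*

$$F(s)=b(s)\cos\Phi(s)+O^*(L^{-1/2}).$$

*Proof.* By continuity we may assume $s\ne0$. Put $\alpha=1+e^{-2\pi s}$, which is the value of $1-c^{-1}$ on $(0,L)$. Then

$$b=-\frac{2\pi\nu\alpha}{\sin\pi\gamma},\qquad\frac{\nu\alpha}\gamma=O^*(1).\tag{4.2}$$

Write $q=R\,R(0)^{-1}\mathbf e=\mathbf e+O^*(L^{-1})$. We split the sum in (2.1) at an odd integer $n=\sqrt L+O(1)$.

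*The terms with $j<n$.* On $|z|<L/3$, Lemma 3.4(c) gives

$$Y=Y^\gamma+G_0\,\frac{D_0q-\mathbf e}z.$$

The function $D_0q-\mathbf e$ is holomorphic and $O^*(1)$ on this disc, and it vanishes at $0$. By the Schwarz lemma, $Y(j)=Y^\gamma(j)+O^*(L^{-1})$ for $0\le j<n$. So we may replace $Y$ by $Y^\gamma$ at a total cost of $O^*(L^{-1/2})$.

Since $I_\gamma(0)=\pi/\cosh\pi s$, we have $Y^\gamma(0)=(b/2,-b/2)^{\mathsf T}$. The terms at $j=0$ therefore contribute $b$. By (3.3) and Lemma 3.3(b), the others telescope:

$$2\nu\alpha{\sum_{2\le j<n}}'\big(K_{-\gamma}(j)-K_\gamma(j)\big)=\frac{\nu\alpha}\gamma\Big(\frac{2\pi\gamma}{\sin\pi\gamma}-nK_\gamma(n)-nK_{-\gamma}(n)\Big).$$

By (4.2), the first term on the right cancels $b$. By Lemma 3.3(a), the total contribution of $j<n$ is

$$-\frac{\nu\alpha}\gamma\big(\kappa_\gamma n^\gamma+\kappa_{-\gamma}n^{-\gamma}\big)+O^*(L^{-1/2}).\tag{4.3}$$

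*The terms with $j>n$.* For even $j$ with $n<j\le L-4$, equations (3.3), (3.4) and (3.6) give

$$y_j=\alpha\,\frac{\kappa_{-\gamma}w_{-s}(j)-\kappa_\gamma w_s(j)}j+O^*\Big(\frac{(1-j/L)^{-1/2}}{j\min(j,L-j)}\Big).$$

The errors sum to $O^*(L^{-1/2})$, and the derivative of the main term obeys the same bound as the error. For $j=L-2$ and $j=L$ we have $D_L(j)=O^*(L^{1/2})$, so $y_j=O^*(L^{-1/2})$. Comparing the sum with an integral gives

$$2\nu{\sum_{j>n}}'y_j=\nu\alpha\int_n^L\big(\kappa_{-\gamma}w_{-s}-\kappa_\gamma w_s\big)\frac{dt}t+O^*(L^{-1/2}).\tag{4.4}$$

The substitution $v=t/(2\ell(1+t/L_1))$ turns $w_s\,dt/t$ into $(2\ell)^\gamma v^{\gamma-1}(1-v)^{-(1+\gamma)/2}dv$. With the meromorphically continued beta function, we obtain

$$\int_n^Lw_s\frac{dt}t=(2\ell)^\gamma B\Big(\gamma,\frac{1-\gamma}2\Big)-\frac{n^\gamma}\gamma+O^*(n/L).$$

By the reflection formula,

$$\kappa_\gamma(2\ell)^\gamma B\Big(\gamma,\frac{1-\gamma}2\Big)=\frac\pi{\sin\pi\gamma}\,e^{i\Phi(s)}.$$

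Using this for $s$ and $-s$, we see that (4.4) equals

$$b\cos\Phi+\frac{\nu\alpha}\gamma\big(\kappa_\gamma n^\gamma+\kappa_{-\gamma}n^{-\gamma}\big)+O^*(L^{-1/2}).$$

Adding (4.3) proves the claim. ∎

We now fix $\eta$ so small that $F/b=\cos\Phi+O(L^{-1/4})$ on $\mathcal R$. We put $s_*=\frac\eta2\log L$.

**Corollary 4.2.** *Let $s_1<\dots<s_K$ be the points of $(0,s_*]$ with $\Phi(s_k)=\pi(k-\frac12)$. For large $L$ and $k\le K$, the singular value $\lambda_k$ is simple, and*

$$\lambda_k=\coth\pi\tilde s_k,\qquad|\tilde s_k-s_k|\le L^{-1/4}.$$

*For $k>K$, one has $\lambda_k\le\coth\pi(s_*-1)$.*

*Proof.* Consider the discs of radius $L^{-1/4}$ around the zeros of $\cos\Phi$ in $(0,s_*+2]$. By (4.1) they are disjoint, avoid $0$, and contain all zeros of $F$ in $[0,s_*+1]$. On their boundaries, $|\cos\Phi|\ge L^{-1/4}\log L$. By Rouché's theorem, each disc contains exactly one zero of $F$.

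By Proposition 2.4, these zeros are real, and the positive zeros of $F$ correspond exactly to the singular values $\coth\pi s$ with $s\in\mathcal R$. They are simple because $\dim\mathcal V_s=1$. ∎

**Theorem 4.3.** *There is an absolute constant $\delta>0$ such that, as $\ell=\frac{\ell_1\ell_2}{\ell_1+\ell_2}\to\infty$ and uniformly in $\ell_1/\ell_2$,*

$$\boxed{\ \mathcal E(\ell_1,\ell_2,0)=\frac14\log\frac{\ell_1\ell_2}{\ell_1+\ell_2}-\frac{\log2}{12}-3\zeta'(-1)+O(\ell^{-\delta}).\ }$$

*Proof.* By Lemma 2.2, the indices $k>C\log^2L$ contribute $O(L^{-1})$ to $\mathcal E$ if $C$ is large. By Corollary 4.2, the other indices $k>K$ contribute $O(L^{-\pi\eta}\log^2L)$.

For $k\le K$ we use $K=O(\log^2L)$, $1/s_1=O(\log L)$ and $|\varphi'(s)|\le1/s$. This gives

$$\mathcal E=\sum_{k\le K}\varphi(s_k)+O(L^{-\delta}).$$

We apply Lemma A.1 to $2\Phi$ and to $\Phi$, with $a=\log L$, and subtract. After decreasing $\delta$, we get

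$$\mathcal E=\int_0^\infty\frac{2\Phi(s)}{\sinh2\pi s}\,ds-\frac12\log2+O(L^{-\delta}).$$

By Lemma A.2, the integral equals $\frac14\log(4\ell)-\frac1{12}\log2-3\zeta'(-1)$. ∎

**Remark 4.4.** The constant is $0.4385\ldots$, and $e^{-\mathcal E}\sim2^{1/12}e^{3\zeta'(-1)}\ell^{-1/4}$. The same amplitude occurs in the diagonal spin correlation of the critical Ising model [Wu66]. The phase $\Phi$ has the form of Slepian's phase for the eigenvalues of the discrete sine kernel [Sl78].

## 5 Separated blocks

In this section we work in regime (B). We write the limiting cross ratio as $x=\tanh^2(\rho/2)$ with $\rho>0$.

### 5.1 The phase of the Legendre function

Let $P(s)=P_{-1/2+is}(\cosh\rho)$ and $Q(s)=Q_{-1/2+is}(\cosh\rho)$ be the Legendre functions. We use the following classical facts (cf. [Le72, Ch. 7]). For $|\operatorname{Im}s|<\frac12$,

$$P(s)=\frac{\cosh\pi s}\pi\int_{\mathbb R}\frac{e^{-isu}\,du}{\sqrt{2\cosh u+2\cosh\rho}},\qquad Q(s)=\int_\rho^\infty\frac{e^{-isu}\,du}{\sqrt{2\cosh u-2\cosh\rho}}.\tag{5.1}$$

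For real $s$,

$$\operatorname{Im}Q=-\frac\pi2\tanh(\pi s)P,\qquad P\,\partial_\rho Q-Q\,\partial_\rho P=-\frac1{\sinh\rho}.\tag{5.2}$$

Further, $P\to1$ and $\operatorname{Re}Q\to+\infty$ as $\rho\to0$.

**Lemma 5.1.** *For $s\ge0$, one has $Q(s)=|Q(s)|e^{-i\Theta(s)}\ne0$ with a smooth function $\Theta$ satisfying*

$$\Theta(0)=0,\qquad\rho s\le\Theta(s)<\rho s+\frac\pi2,\qquad\Theta'(s)>0\quad(s>0).$$

*Proof.* By (5.1), we have $Q(s)=e^{-\rho/2-i\rho s}H(is)$, where

$$H(z)=\int_0^\infty\frac{e^{-(z+1/2)u}\,du}{\sqrt{(1-e^{-u})(1-e^{-u-2\rho})}}=\sum_{n\in\frac12+\mathbb N_0}\frac{a_n}{z+n},\qquad a_n>0.\tag{5.3}$$

So $H(is)$ has positive real part and nonpositive imaginary part. The function $\Theta=\rho s-\operatorname{Arg}H(is)$ therefore satisfies the stated bounds.

Partial fractions give

$$|H(is)|^2=\sum_na_nH(n)\frac{2n}{n^2+s^2}.$$

This is the representation of the squared modulus of an outer function that comes with reflection positivity (cf. [Sch24, Sec. 4.2]). It shows that $|Q|$ decreases in $s>0$.

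Now (5.2) gives $\partial_\rho\Theta=\pi\tanh(\pi s)/(2|Q|^2\sinh\rho)$, and $\Theta\to0$ as $\rho\to0$. Integrating in $\rho$, we see that $\Theta(s)/\tanh\pi s$ is positive and nondecreasing in $s>0$. Hence $\Theta'>0$. ∎

### 5.2 The scaling limit

**Theorem 5.2.** *Let $r\to\infty$, and suppose that $\ell_1/r$ and $\ell_2/r$ converge in $(0,\infty)$. Define $s_k>0$ by $\Theta(s_k)=k\pi/2$. Then $\lambda_k\to\coth\pi s_k$ for every $k\ge1$, and*

$$\mathcal E(\ell_1,\ell_2,r)\longrightarrow\mathcal E_*(x):=\sum_{k\ge1}\log\coth\pi s_k.$$

*The $s_k$ with even $k$ are the positive zeros of $P$. Those with odd $k$ are the positive zeros of $\operatorname{Re}Q$.*

*Proof.* Let $Y=\Psi Rv$ with $|v|\le1$. For $j\in[p_2,p_4]$ at distance $d_j\ge3$ from $\mathcal P$, we have

$$M^{-1}Y(j)=N(j)v+O^*(L^{-3/2}d_j^{-3/2}),$$

and $N'$ obeys the same bound as the error. For $d_j<3$ we have $Y(j)=O^*(L^{-3/2})$.

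By (3.3) and (3.5), the left sides of (2.2) are therefore

$$-i\cosh(\pi s)\big(\mathcal A(s)v_1+\mathcal A(-s)v_2\big)\qquad\text{and}\qquad-\mathcal B(s)v_1+\mathcal B(-s)v_2,$$

up to $O^*(L^{-3/2})$, where

$$\mathcal A(s)=\int_{p_3}^{p_4}w\,\xi^{is}dt,\qquad\mathcal B(s)=\int_{p_2}^{p_3}w\,\xi^{is}dt.$$

Both $L\mathcal A$ and $L\mathcal B$ converge to the same integrals for the limits of the points $p_i/L$.

A real Möbius map sends these four limits to $-e^\rho,-1,1,e^\rho$. It multiplies $w\,dt$ and $\xi$ by positive constants. In the new configuration, the substitution $\xi=e^{-\rho-u}$ gives

$$w\,|dt|=\frac{e^{-\rho/2}\,|du|}{2\sqrt{2\cosh u\pm2\cosh\rho}}.$$

On the block the sign is plus and $u$ runs through $\mathbb R$. On the gap the sign is minus and $u$ runs twice through $(\rho,\infty)$.

Let $F(s)$ now be the determinant of the system (2.2) for $v$. It is holomorphic on $\mathcal R$. The constant factors in $\xi$ cancel in $\mathcal A(s)\mathcal B(-s)+\mathcal A(-s)\mathcal B(s)$. For small $\eta$, (5.1) thus shows that $L^2F$ converges locally uniformly on $|\operatorname{Im}s|<\eta$ to a nonzero constant times

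$$P(s)\big(Q(s)+Q(-s)\big).$$

This function is positive at $s=0$. For $s>0$ it equals $2|Q|^2\sin(2\Theta)/(\pi\tanh\pi s)$. By Lemma 5.1, its positive zeros are the $s_k$, and they are simple.

By Hurwitz's theorem, $F$ has exactly one zero near each $s_k$, and no other zeros in a given bounded part of $[0,\infty)$. These zeros are simple, so the corresponding kernels are one-dimensional. By Proposition 2.4 the zeros are real, and $\lambda_k\to\coth\pi s_k$.

Finally, $T$ stays bounded in Lemma 2.2. We may therefore pass to the limit in $\sum_k\log_+\lambda_k$ by dominated convergence. ∎

**Corollary 5.3.**

(a) *As $x\to1$,*

$$\mathcal E_*(x)=\frac14\log\frac1{1-x}-\frac12\log\log\frac1{1-x}-\frac23\log2-6\zeta'(-1)+o(1).$$

(b) *Let $y_{0,1}=0.8935\ldots$ be the first positive zero of the Bessel function $Y_0$. As $x\to0$,*

$$\log\mathcal E_*(x)\sim-\pi y_{0,1}/\sqrt x.$$

*For equal blocks, $1/\sqrt x=1+r/\ell_1$. The decay rate of [MRPR09] is therefore $\beta=\pi y_{0,1}=2.807\ldots$.*

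*Proof.* (a) For $\operatorname{Re}z\ge-\frac13$, equation (5.3) gives $H(z)=B(z+\frac12,\frac12)+O(e^{-2\rho})$. The beta function has exact order $(1+|z|)^{-1/2}$ there. Hence

$$\Theta(s)=\rho s+\arg\Gamma(1+is)-\arg\Gamma(\tfrac12+is)+O(e^{-\rho}).$$

This holds for the holomorphic continuations to $|\operatorname{Re}s|\le\rho+1$, $|\operatorname{Im}s|\le\frac13$, and the error is odd in $s$. In particular $\Theta'=\rho+O(1)$ for $|\operatorname{Re}s|\le\rho$, $|\operatorname{Im}s|\le\frac14$.

We apply Lemma A.1 to $2\Theta$ with $a=s_*=\rho$. In the notation of Lemma A.2, this gives

$$\mathcal E_*=\frac\rho4+C_1-C_{1/2}-\frac12\log\frac{4\rho}\pi+o(1).$$

It remains to insert the values of the constants and $\rho=\log\frac4{1-x}+o(1)$.

(b) For fixed $t>0$ and $\rho\to0$, equation (5.1) gives

$$\operatorname{Re}Q(t/\rho)\to\int_1^\infty\frac{\cos tu}{\sqrt{u^2-1}}\,du=-\frac\pi2Y_0(t).$$

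The tails of the integrals are uniformly small, because the rescaled amplitude is decreasing and at most $(u^2-1)^{-1/2}$.

For $0<t<\pi/2$, Lemma 5.1 shows that $\operatorname{Re}Q(t/\rho)>0$ if and only if $t<\rho s_1$. So $\rho s_1\to y_{0,1}$. The same lemma gives $\rho s_k\ge(k-1)\pi/2$. Since $y_{0,1}<\pi/2$, we get $\mathcal E_*\sim2e^{-2\pi s_1}$. The claim follows from $\rho\sim2\sqrt x$. ∎

## A A summation formula and two integrals

**Lemma A.1.** *Let $a,s_*\ge1$. Let $\Phi$ be holomorphic near the rectangle $|\operatorname{Re}s|\le s_*$, $0\le\operatorname{Im}s\le\frac14$, with $\operatorname{Re}\Phi'\ge a$ on it. Suppose that $\Phi$ is real and odd on the real axis. Then*

$$\sum_{\substack{0<s\le s_*\\\Phi(s)\in\pi\mathbb Z}}\varphi(s)=\int_0^{s_*}\frac{2\Phi(s)}{\sinh2\pi s}\,ds-\frac12\log\frac{2\Phi'(0)}\pi+O\big(e^{-a/2}+\Phi(s_*)e^{-2\pi s_*}\big).$$

*Proof.* The number of summation points in $(0,s]$ is $n(s)=\lfloor\Phi(s)/\pi\rfloor$. Away from its jumps,

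$$\pi n(s)=\Phi(s)-\frac\pi2-\operatorname{Arg}\big(1-e^{2i\Phi(s)}\big).$$

Let $\varepsilon$ be smaller than the first summation point. Integration by parts shows that, up to $O(\Phi(s_*)e^{-2\pi s_*})$, the sum equals

$$\int_\varepsilon^{s_*}\frac{2\Phi}{\sinh2\pi s}\,ds-\frac12\varphi(\varepsilon)-\operatorname{Im}\int_{\varepsilon<|s|<s_*}\frac{\operatorname{Log}(1-e^{2i\Phi})}{\sinh2\pi s}\,ds.$$

In the rectangle, $|e^{2i\Phi}|\le e^{-2a\operatorname{Im}s}$. The last integrand is thus holomorphic in the interior. Its boundary singularities away from $0$ are logarithmic, so we may deform the contour.

The top side contributes $O(e^{-a/2})$, and the vertical sides contribute $O(e^{-2\pi s_*})$. The semicircle of radius $\varepsilon$ contributes $\frac12\log(2\Phi'(0)\varepsilon)+o(1)$ to the imaginary part. Since $\varphi(\varepsilon)=-\log(\pi\varepsilon)+o(1)$, the claim follows as $\varepsilon\to0$. ∎

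**Lemma A.2.** *One has $\int_0^\infty s\,ds/\sinh2\pi s=\frac1{16}$. The integrals $C_b=4\int_0^\infty\frac{\arg\Gamma(b+is)}{\sinh2\pi s}\,ds$ satisfy*

$$C_{1/2}=\frac1{12}\log2+3\zeta'(-1),\qquad C_1=-\frac7{12}\log2-\frac12\log\frac\pi2-3\zeta'(-1).$$

*Proof.* We use Malmsten's formula and a standard sine transform:

$$\arg\Gamma(b+is)=\int_0^\infty\Big(se^{-t}-\frac{e^{-bt}\sin st}{1-e^{-t}}\Big)\frac{dt}t,\qquad\int_0^\infty\frac{\sin st}{\sinh2\pi s}\,ds=\frac14\tanh\frac t4.$$

Differentiating the second at $t=0$ gives the first claim. Together they give

$$C_b=\int_0^\infty\Big(\frac{e^{-t}}4-\frac{e^{-bt}}{(1+e^{-t/2})^2}\Big)\frac{dt}t.$$

Let $\tilde\zeta(z)=(1-2^{1-z})\zeta(z)$. The Mellin transform of $e^{-bt}(1+e^{-t/2})^{-2}$ is $\Gamma(z)2^z\tilde\zeta(z-1)$ for $b=\frac12$, and $\Gamma(z)2^z(\tilde\zeta(z)-\tilde\zeta(z-1))$ for $b=1$. We let $z\to0$ and insert

$$\tilde\zeta(-1)=\tfrac14,\qquad\tilde\zeta(0)=\tfrac12,\qquad\tilde\zeta'(-1)=-\tfrac13\log2-3\zeta'(-1),\qquad\tilde\zeta'(0)=\tfrac12\log\tfrac\pi2.\qquad∎$$
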